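\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ssm{\smallsetminus}

\begin{document}
\title[Non-escape of mass via shortest vectors]{Singular systems of linear forms and non-escape of mass via shortest vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadyrov, Kleinbock, Lindenstrauss and Margulis bounded the Hausdorff dimension of the set of singular systems of linear forms, and the entropy of invariant measures lying near infinity in the space of lattices, by means of a single covering theorem. We give a short elementary proof of that theorem, in all dimensions and with the same bound. Our height function involves only the shortest vector of a lattice and the shortest vector of its dual. A packing estimate and Minkowski's theorem take the place of exterior powers and of the Eskin--Margulis--Mozes system of integral inequalities.
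\end{abstract}

\maketitle

\section{Introduction}

Fix $m,n\in\N$ and put $d=m+n$. The group $G=\SL(d,\R)$ acts on the space $X=G/\SL(d,\Z)$ of unimodular lattices in $\R^d=\R^m\times\R^n$. We are concerned with the flow $g_t$ and its expanding horospherical subgroup $U=\{u_s: s\in M_{m,n}\}$, where $M_{m,n}$ is the space of real $m\times n$ matrices and
$$
g_t=\begin{pmatrix}e^{nt}I_m&0\\0&e^{-mt}I_n\end{pmatrix},\qquad
u_s=\begin{pmatrix}I_m&s\\0&I_n\end{pmatrix}.
$$
All norms below are Euclidean. A matrix $s\in M_{m,n}$ is {\sl singular\/} if, for each $\varepsilon>0$, the system
\begin{equation}\label{eq:sing}
\|sq-p\|<\varepsilon T^{-n/m},\qquad 0<\|q\|<T
\end{equation}
has a solution $(p,q)\in\Z^m\times\Z^n$ for all large $T$. It is {\sl singular on average\/} if, for each $\varepsilon>0$, the system with $T=2^\ell$ is solvable for a set of $\ell\in\N$ of density one.

The study of singular matrices goes back to Khintchine \cite{Kh}, and Dani \cite{Dani} identified them with the divergent trajectories $g_tu_s\Z^d$. Their Hausdorff dimension was found by Cheung \cite{Che} for $d=3$, and by Cheung and Chevallier \cite{CC} for $\min(m,n)=1$. The upper bound for general $m,n$ is due to Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM}. Das, Fishman, Simmons and Urba\'nski \cite{DFSU} later showed that it is attained when $d\ge3$.

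The purpose of this paper is to give a simpler proof of the results of \cite{KKLM}, which we now state with their original numbering. For $0<\delta\le1$, say that $x\in X$ {\sl $\delta$-escapes on average\/} if every compact $Q\subset X$ satisfies
$$
\liminf_{N\to\infty}\frac1N\big|\{1\le\ell\le N: g_\ell x\notin Q\}\big|\ge\delta .
$$
For $\delta=1$ one simply says that $x$ {\sl escapes on average}.

\begin{thm}\label{thm:escape}
For every $x\in X$ and $0<\delta\le 1$,
$$
\dim_H\{u\in U: ux\text{ $\delta$-escapes on average}\}\le mn-\frac{\delta mn}{m+n}.
$$
The points of $X$ that $\delta$-escape on average form a set of Hausdorff dimension at most $\dim X-\frac{\delta mn}{m+n}$.
\end{thm}

\begin{cor}\label{cor:dim}
The matrices in $M_{m,n}$ that are singular on average, and in particular the singular ones, form a set of Hausdorff dimension at most $mn-\frac{mn}{m+n}$.
\end{cor}

The next two statements concern entropy. Cases of low dimension had been treated earlier in \cite{ELMV,EK}.

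\begin{thm}\label{thm:entropy}
Given $\varepsilon>0$, there is a compact set $Q_\varepsilon\subset X$ such that all $g_1$-invariant probability measures $\mu$ on $X$ satisfy
$$
h_\mu(g_1)\le\big(m+n-1+\mu(Q_\varepsilon)\big)mn+\varepsilon .
$$
\end{thm}

\begin{thm}\label{thm:sequence}
If $\mu$ is a weak$^*$ limit of $g_1$-invariant probability measures $\mu_k$ on $X$ with $h_{\mu_k}(g_1)\ge h$, then $\mu(X)\ge\frac h{mn}-(m+n-1)$.
\end{thm}

All four follow from a covering theorem, which is the main result of \cite{KKLM}. Give $U$ the Euclidean metric of $M_{m,n}$, let $B_1^U=\{u_s:\|s\|<1\}$, and set
$$
Z_x(Q,N,t,\delta)=\Big\{u\in B_1^U:\ \big|\{1\le\ell\le N: g_{t\ell}ux\notin Q\}\big|\ge\delta N\Big\}.
$$
Write $\lambda(x)$ for the length of a shortest nonzero vector of $x$, and $x^*=\{\xi\in\R^d:\langle\xi,x\rangle\subset\Z\}$ for the dual lattice. Put
$$
C(x)=\max\big\{\lambda(x)^{-m},\ \lambda(x^*)^{-n}\big\}.
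$$

\begin{thm}\label{thm:main}
There is $t_0>0$ such that to each $t>t_0$ corresponds a compact set $Q=Q(t)\subset X$ with the following property. For all $x\in X$, $N\in\N$ and $\delta\in[0,1]$, the set $Z_x(Q,N,t,\delta)$ is contained in a union of at most
$$
C(x)\,t^{3N}e^{(m+n-\delta)mntN}
$$
balls in $U$ of radius $e^{-(m+n)tN}$.
\end{thm}

\begin{remark}\label{rem:C}
In \cite[Remark 1.6]{KKLM} the prefactor is $\max_{0<i<d}\alpha_i(x)^{\beta_i}$. Here $\alpha_i(x)^{-1}$ is the least covolume of a subgroup of $x$ of rank $i$, and $\beta_i=\max\{\frac mi,\frac n{d-i}\}$. Since $\alpha_1(x)=\lambda(x)^{-1}$ and $\alpha_{d-1}(x)=\lambda(x^*)^{-1}$, our $C(x)$ is the larger of the terms $i=1$ and $i=d-1$. Thus Theorem~\ref{thm:main} contains the explicit form of their statement. Conversely, Minkowski's theorem bounds $\alpha_i(x)$ by a constant multiple of each of $\lambda(x)^{-i}$ and $\lambda(x^*)^{-(d-i)}$, so the two prefactors are comparable. This suggests that the intermediate $\alpha_i$ can be dispensed with.
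\end{remark}

The proof in \cite{KKLM} follows the method of Eskin, Margulis and Mozes \cite{EMM}. Negative moments are estimated in every exterior power using Gaussian vectors, and are transferred from the orthogonal group to $U$. An inequality for sums and intersections of subgroups turns them into a coupled system of inequalities for the $\alpha_i$, which is solved by a choice of weights. The cover is then built by induction over the excursions to the cusp. The extensions to fractals by Khalil \cite{Kha} and by Aggarwal and Ghosh \cite{AG} keep the exterior powers and the coupled system. The independent proof of the dimension bound in \cite{DFSU} goes through a variational principle for all successive minima.

We show instead that the function
\begin{equation}\label{eq:f}
f(x)=\lambda(x)^{-m}+\lambda(x^*)^{-n}
\end{equation}
is itself contracted on average at the required rate. Consider the vectors of $x$ that have a chance of becoming shortest after one step of the flow. If they span at most $m$ dimensions, we add up their contributions, and this costs only a factor of order $t$. If they span more, then $x^*$ has a vector so short that $\lambda(x)^{-m}$ is negligible in comparison with $f(x)$. Our averages are finite sums over a set of digits, so iterating one inequality counts the balls of the cover directly.

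To our knowledge this argument for the contraction of $f$ is new, but several ingredients are borrowed. The use of a contracted height function comes from \cite{EMM}, and the exponents $m$ and $n$ from \cite{KKLM}. Coding points of $U$ by a random walk is as in \cite{SW,Kha}, and deducing large deviations from a contraction inequality is standard, see \cite{Ath}. Closest in spirit are the counts of rational approximations in \cite{CC} and in recent work of Yang and Zhu \cite{YZ} and of Mirzadeh \cite{Mir}. The last two papers also sort lattice points by the dimension of their span, and \cite[Theorem 1.6]{Mir} is a covering estimate of the type above. Those papers allow weights, which we do not, but they concern only the case $\min(m,n)=1$ and the base point $\Z^d$.

In \S\ref{sec:deductions} we derive the first four statements from Theorem~\ref{thm:main}, along the lines of \cite[\S2]{KKLM}. The proof of Theorem~\ref{thm:main} occupies \S\S\ref{sec:sums}--\ref{sec:cover} and is independent of those deductions.

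\section{Deductions from Theorem~\ref{thm:main}}\label{sec:deductions}

\subsection*{Notation and classical facts}
Constants implied by $\ll$ and $\gg$ depend only on $m$ and $n$. We use two facts from the geometry of numbers, see \cite{Cas}.
\begin{itemize}
\item {\sl Mahler's criterion.} The function $\lambda$ is continuous on $X$, and the sets $\{\lambda\ge\varepsilon\}$, $\varepsilon>0$, are compact.
\item {\sl Minkowski's linear forms theorem.} Let $v_1,\dots,v_d$ be a basis of $\R^d$, and let $c_i>0$ satisfy $c_1\cdots c_d>|\det(v_1,\dots,v_d)|$. Then each unimodular lattice contains some $\xi\ne0$ with $|\langle\xi,v_i\rangle|<c_i$ for all $i$. In particular $\lambda\ll1$ on $X$.
\end{itemize}

The metric on $X$ is induced by a right-invariant Riemannian metric on $G$. Let $P\subset G$ be the group of block lower triangular matrices, and fix a compact neighborhood $W$ of the identity in $P$. Then $WB_1^Ux$ is a neighborhood of $x$ for every $x\in X$. Conjugation by $g_\tau$ fixes the diagonal blocks of an element of $P$ and multiplies its lower left block by $e^{-d\tau}$. Hence $\bigcup_{\tau\ge0}g_\tau Wg_{-\tau}$ lies in a compact set $\Omega\subset G$, and for $z\in W$, $y\in X$, $Q\subset X$ and $\tau\ge0$,
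\begin{equation}\label{eq:stable}
g_\tau zy\notin\Omega Q\quad\Longrightarrow\quad g_\tau y\notin Q .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
Let $E_x$ be the set of $u\in B_1^U$ for which $ux$ $\delta$-escapes on average. Take an integer $t>t_0$ and $0<\delta'<\delta$. Put $Q=Q(t)$ and $Q'=\bigcup_{j=0}^{t-1}g_{-j}Q$. If $g_{t\ell}ux\in Q$, then $g_kux\in Q'$ for all integers $k$ with $t(\ell-1)<k\le t\ell$. Since $Q'$ is compact, it follows that
$$
E_x\subset\bigcup_{N_0\ge1}\ \bigcap_{N\ge N_0}Z_x(Q,N,t,\delta').
$$
By Theorem~\ref{thm:main}, each of these intersections has upper box dimension at most $\big(3\log t+(d-\delta')mnt\big)/(dt)$. Letting $t\to\infty$ and $\delta'\to\delta$ gives $\dim_HE_x\le mn-\delta mn/d$. Countably many translates of $B_1^U$ cover $U$, so the first claim follows.

By \eqref{eq:stable}, the points of $WB_1^Ux$ that $\delta$-escape on average lie in $WE_xx$. This is a Lipschitz image of $W\times E_x$, so its dimension is at most $\dim P+\dim_HE_x$. As $\dim P+mn=\dim X$ and countably many sets $WB_1^Ux$ cover $X$, the second claim follows too.
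\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
Let $s$ be singular on average and fix $\varepsilon>0$. Define $\tau_\ell$ by $e^{m\tau_\ell}=2^\ell\varepsilon^{-m/d}$. If $(p,q)$ solves \eqref{eq:sing} with $T=2^\ell$, then $\|g_{\tau_\ell}u_s(-p,q)\|\le2\varepsilon^{m/d}$. The $\tau_\ell$ form an arithmetic progression with step less than $1$. Comparing each large integer $k$ with the last $\tau_\ell\le k$, we find that $\lambda(g_ku_s\Z^d)\le2e^n\varepsilon^{m/d}$ for a set of $k$ of density one. Since $\varepsilon$ is arbitrary, $u_s\Z^d$ escapes on average, and Theorem~\ref{thm:escape} applies.
\end{proof}

For the entropy bound we need the easy half of Katok's entropy formula \cite{Kat}. We include the usual proof because $X$ is not compact.

\begin{lem}\label{lem:entropy}
Let $g\in G$, let $\mu$ be an ergodic $g$-invariant probability measure on $X$, and let $E\subset X$ have positive measure. Suppose that for each $\eta>0$ there is $K_\eta$ such that, for all large $N$, the set $E$ is covered by at most $K_\eta e^{hN}$ sets $Y$ with $\diam(g^\ell Y)<\eta$ for $0\le\ell<N$. Then $h_\mu(g)\le h$.
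\end{lem}

\begin{proof}
Sets with $\mu$-null boundary form an algebra that generates the Borel $\sigma$-algebra. So it suffices to show that $H:=h_\mu(g,\mathcal P)\le h$ for each finite partition $\mathcal P$ into such sets. Given $\sigma>0$, choose $\eta$ so that the set $V$ of points lying within $\eta$ of an atom other than their own has measure less than $\sigma$.

Let $\mathcal P_N=\bigvee_{\ell=0}^{N-1}g^{-\ell}\mathcal P$. The theorems of Birkhoff and of Shannon--McMillan--Breiman provide $E'\subset E$ of positive measure and $N_1$ such that, for all $y\in E'$ and $N\ge N_1$, we have $g^\ell y\in V$ for at most $\sigma N$ indices $0\le\ell<N$, and the atom of $\mathcal P_N$ containing $y$ has measure at most $e^{-(H-\sigma)N}$. If a set $Y$ of the cover contains $y\in E'$, then all points of $Y$ have the same $\mathcal P$-itinerary as $y$ outside those indices. So $Y$ meets at most $|\mathcal P|^{\sigma N}$ atoms of $\mathcal P_N$, and
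$$
0<\mu(E')\le K_\eta e^{hN}|\mathcal P|^{\sigma N}e^{-(H-\sigma)N}.
$$
Let $N\to\infty$ and then $\sigma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Choose an integer $t>t_0$ with $3\log t\le\varepsilon t$, and put $Q=Q(t)$ and $Q_\varepsilon=\Omega Q$. Since $h_\mu(g_t)=t\,h_\mu(g_1)$, it is enough to prove
\begin{equation}\label{eq:ent}
h_\mu(g_t)\le\big(d-\mu(X\ssm Q_\varepsilon)\big)mnt+3\log t
\end{equation}
for all $g_t$-invariant probability measures $\mu$. Both sides are integrals over the ergodic decomposition of $\mu$ (apply \cite[Theorem 8.4]{Wal} to the one-point compactification of $X$), so we may assume that $\mu$ is ergodic for $g_t$.

Take $x$ in the support of $\mu$. Let $\delta$ be $0$ or any positive number less than $\mu(X\ssm Q_\varepsilon)$. By Birkhoff's theorem and \eqref{eq:stable}, there is a set $E\subset WB_1^Ux$ of positive measure with $E\subset WZ_x(Q,N,t,\delta)x$ for all large $N$.

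Given $\eta>0$, let $\eta'>0$ be small. Cut $W$ into finitely many pieces $W'$ of matrix diameter at most $\eta'$. Cut each ball supplied by Theorem~\ref{thm:main} into pieces $B'$ of diameter at most $\eta'e^{-dtN}$, their number being bounded independently of $N$. For $z,z'\in W'$, $u_s,u_{s'}\in B'$ and $0\le\tau\le tN$, the element
$$
(g_\tau z'g_{-\tau})\,u_{e^{d\tau}(s'-s)}\,(g_\tau zg_{-\tau})^{-1}
$$
carries $g_\tau zu_sx$ to $g_\tau z'u_{s'}x$. The two conjugates in parentheses lie in $\Omega$ and differ by a matrix of norm at most $\eta'$, so this element tends to the identity uniformly as $\eta'\to0$. For small $\eta'$ the sets $W'B'x$ therefore satisfy the hypothesis of Lemma~\ref{lem:entropy} with $g=g_t$ and $h=(d-\delta)mnt+3\log t$. Letting $\delta\to\mu(X\ssm Q_\varepsilon)$ gives \eqref{eq:ent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sequence}]
Pass to a subsequence converging to $\mu$. As $Q_\varepsilon$ is compact, Theorem~\ref{thm:entropy} yields
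$$
\mu(X)\ge\mu(Q_\varepsilon)\ge\limsup_{k\to\infty}\mu_k(Q_\varepsilon)\ge\frac{h-\varepsilon}{mn}-(m+n-1)
$$
for every $\varepsilon>0$.
\end{proof}

\section{Estimates for certain finite sums}\label{sec:sums}

From now on $t\ge1$ is a real number and $b=e^{dt}$, so that $g_tu_sg_{-t}=u_{bs}$. Let $J\subset M_{m,n}$ be the cube of matrices with entries in $[-1,1]$. Our set of {\sl digits\/} is
$$
D=\{a\in J:\ ba\text{ has integer entries}\},\qquad |D|=(2\lfloor b\rfloor+1)^{mn}\le(3b)^{mn}.
$$
Put $\kappa=1+\sqrt{mn}$. For $s\in J$ the matrices $u_s^{\pm1}$ have operator norm at most $\kappa$. Hence
\begin{equation}\label{eq:norms}
\kappa^{-1}e^{-mt}\|v\|\le\|g_tu_av\|\le\kappa e^{nt}\|v\|\qquad(a\in D,\ v\in\R^d).
\end{equation}

The following lemma will be used twice, once for digits and once for lattice vectors. A set is {\sl $r$-separated\/} if its distinct points are at distance at least $r$.

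\begin{lem}\label{lem:packing}
Let $S$ be a nonempty finite $r$-separated set in a Euclidean space of dimension at most $m$. Then at most $(1+2R/r)^m$ points of $S$ have norm at most $R$, and
$$
\sum_{y\in S}\max(\|y\|,r)^{-m}\le3^mr^{-m}\big(1+\log|S|\big).
$$
\end{lem}

\begin{proof}
The open balls of radius $r/2$ about the points of $S$ are disjoint, so the first claim follows by comparing volumes. List the points as $y_1,y_2,\dots$ in order of increasing norm. Then $k\le(1+2\|y_k\|/r)^m\le3^mr^{-m}\max(\|y_k\|,r)^m$. Thus the $k$th term of the sum is at most $3^mr^{-m}/k$.
\end{proof}

\begin{prop}\label{prop:vector}
For every nonzero $v\in\R^d$,
$$
\frac1{|D|}\sum_{a\in D}\|g_tu_av\|^{-m}\ll te^{-mnt}\|v\|^{-m}.
$$
\end{prop}

\begin{proof}
Write $v=(p,q)\in\R^m\times\R^n$, so that
$$
g_tu_av=e^{-mt}(y,q),\qquad\text{where } y=b(p+aq).
$$
If $\|p\|\ge2\sqrt{mn}\,\|q\|$, then $\|p+aq\|\ge\|p\|/2\gg\|v\|$. In this case $\|g_tu_av\|\gg e^{nt}\|v\|$ for every $a\in D$, and we are done.

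Otherwise $r:=|q_j|\gg\|v\|$ for some $j$. Fix all columns of $a$ except the $j$th. That column takes $k$ values, where $b^m\le k\le(3b)^m$. As it varies, $y$ runs through $k$ distinct points of a translate of $r\Z^m$. Since $\|(y,q)\|\ge\max(\|y\|,r)$, Lemma~\ref{lem:packing} bounds the average of $\|g_tu_av\|^{-m}$ over this column by
$$
e^{m^2t}\,k^{-1}\,3^mr^{-m}(1+\log k)\ll e^{m^2t}\,b^{-m}\,t\,\|v\|^{-m}=te^{-mnt}\|v\|^{-m}.
$$
Now average over the remaining columns.
\end{proof}

\section{A height function from two shortest vectors}\label{sec:height}

For a function $\psi$ on $X$ define
$$
(A\psi)(x)=\frac1{|D|}\sum_{a\in D}\psi(g_tu_ax).
$$

\begin{prop}\label{prop:drift}
There is $c\ge1$, depending only on $m$ and $n$, and for each $t\ge1$ there is $L=L(t)\ge1$, such that the function $f$ in \eqref{eq:f} satisfies
$$
Af\le ct^2e^{-mnt}f+L\qquad\text{on }X.
$$
\end{prop}

The proof uses a classical transference inequality.

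\begin{lem}\label{lem:transfer}
If $x\in X$ contains $m+1$ linearly independent vectors of norm at most $R$, then $\big(\lambda(x^*)/n\big)^{n-1}\le R^{m+1}$.
\end{lem}

\begin{proof}
Call these vectors $v_1,\dots,v_{m+1}$. Complete them to a basis of $\R^d$ by adding $n-1$ orthonormal vectors perpendicular to their span. Then $|\det(v_1,\dots,v_d)|\le R^{m+1}$. Put $r=\lambda(x^*)/n$ and suppose that $r^{n-1}>R^{m+1}$. Minkowski's theorem gives a nonzero $\xi\in x^*$ with $|\langle\xi,v_i\rangle|<1$ for $i\le m+1$ and $|\langle\xi,v_i\rangle|<r$ for $i>m+1$. The first $m+1$ of these inner products are integers, so they vanish. Hence $\|\xi\|\le(n-1)r<\lambda(x^*)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
We first prove that
\begin{equation}\label{eq:half}
\frac1{|D|}\sum_{a\in D}\lambda(g_tu_ax)^{-m}\le c't^2e^{-mnt}f(x)+L',
\end{equation}
with $c'$ depending only on $m,n$, and $L'$ only on $m,n,t$. Put
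$$
R=\kappa^2b\,\lambda(x),\qquad S=\{v\in x:0<\|v\|\le R\}.
$$
By \eqref{eq:norms} we have $\lambda(g_tu_ax)\le\kappa e^{nt}\lambda(x)$. By \eqref{eq:norms} again, every shortest nonzero vector of $g_tu_ax$ has the form $g_tu_av$ with $v\in S$.

\smallskip
{\sl Case 1: the span of $S$ has dimension at most $m$.} The set $S$ is $\lambda(x)$-separated. Lemma~\ref{lem:packing}, applied in its span, gives first $\log|S|\ll t$ and then $\sum_{v\in S}\|v\|^{-m}\ll t\lambda(x)^{-m}$. By Proposition~\ref{prop:vector}, the left side of \eqref{eq:half} is at most
$$
\sum_{v\in S}\frac1{|D|}\sum_{a\in D}\|g_tu_av\|^{-m}\ll te^{-mnt}\sum_{v\in S}\|v\|^{-m}\ll t^2e^{-mnt}f(x).
$$

{\sl Case 2: $S$ contains $m+1$ linearly independent vectors.} By Lemma~\ref{lem:transfer},
$$
R^{-m}\ll\lambda(x^*)^{-\frac{m(n-1)}{m+1}}\le f(x)^\gamma,\qquad\text{where }\gamma=\frac m{m+1}\cdot\frac{n-1}n<1 .
$$
By \eqref{eq:norms}, $\lambda(g_tu_ax)\ge\kappa^{-1}e^{-mt}\lambda(x)=\kappa^{-3}e^{-mt}b^{-1}R$. So there is $K_t$, independent of $x$, such that for every $a\in D$
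$$
\lambda(g_tu_ax)^{-m}\le K_tf(x)^\gamma\le e^{-mnt}f(x)+L' .
$$
Here $L'=\sup_{\rho\ge0}(K_t\rho^\gamma-e^{-mnt}\rho)$, which is finite because $\gamma<1$. This proves \eqref{eq:half}.

\smallskip
The other summand of $f$ is handled by symmetry. The lattice $(g_tu_ax)^*$ is the image of $x^*$ under the inverse transpose of $g_tu_a$, which is the map
$$
(p,q)\longmapsto\big(e^{-nt}p,\ e^{mt}(q-a^{\mathsf T}p)\big).
$$
Once the two blocks of coordinates are interchanged, this is the map $g_tu_{a'}$ belonging to the pair $(n,m)$, with $a'=-a^{\mathsf T}$. As $a$ runs through $D$, the matrix $a'$ runs through the digits for $(n,m)$. The height of $x^*$ for the pair $(n,m)$ is $\lambda(x^*)^{-n}+\lambda(x)^{-m}=f(x)$. Thus \eqref{eq:half}, applied to $x^*$ and $(n,m)$, bounds the average of $\lambda\big((g_tu_ax)^*\big)^{-n}$ by an expression of the same form. Adding the two bounds completes the proof.
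\end{proof}

\section{Averages over words and coverings by small balls}\label{sec:cover}

Let $c$ and $L$ be as in Proposition~\ref{prop:drift}, and let $t$ be so large that $\theta:=ct^2e^{-mnt}\le1$. Put $M=L/\theta\ge1$. Given $x\in X$ and a word $(a_1,\dots,a_N)\in D^N$, define
$$
x_0=x,\qquad x_\ell=g_tu_{a_\ell}x_{\ell-1}\quad(1\le\ell\le N).
$$

\begin{prop}\label{prop:words}
The number of words in $D^N$ for which $f(x_\ell)>M$ for at least $\delta N$ indices $\ell\in\{1,\dots,N\}$ is at most
$$
(3|D|)^N\,\theta^{\delta N}\max\{1,f(x)\}.
$$
\end{prop}

\begin{proof}
Let $F=\max\{1,f/M\}$. Let $w$ be the function equal to $\theta^{-1}$ where $f>M$, and to $1$ elsewhere. Then $wF\le1+f/L$, so Proposition~\ref{prop:drift} gives
$$
A(wF)\le1+\frac{\theta f+L}L=2+\frac fM\le3F .
$$
Summing successively over $a_N,a_{N-1},\dots,a_1$, we obtain
$$
\sum_{(a_1,\dots,a_N)\in D^N}w(x_1)\cdots w(x_N)\,F(x_N)\le(3|D|)^NF(x).
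$$
Each word being counted contributes at least $\theta^{-\delta N}$ to the sum, and $F(x)\le\max\{1,f(x)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Q=\{f\le\kappa^dM\}$, which is compact by Mahler's criterion. For $s\in J$, the matrices $u_s^{\pm1}$ and their transposes have operator norm at most $\kappa$, so $f(u_sy)\le\kappa^df(y)$ for all $y\in X$. Therefore
\begin{equation}\label{eq:Q}
s\in J,\ \ u_sy\notin Q\quad\Longrightarrow\quad f(y)>M .
\end{equation}

Let $u_s\in Z_x(Q,N,t,\delta)$ and put $s_0=s\in J$. Rounding the entries of $bs_{\ell-1}$ toward zero, we write recursively
$$
s_{\ell-1}=a_\ell+b^{-1}s_\ell,\qquad a_\ell\in D,\quad s_\ell\in J .
$$
Then $g_tu_{s_{\ell-1}}=u_{s_\ell}g_tu_{a_\ell}$, and induction on $\ell$ gives
$$
g_{t\ell}u_sx=u_{s_\ell}x_\ell\quad(1\le\ell\le N),\qquad\qquad s\in\sum_{\ell=1}^Nb^{1-\ell}a_\ell+b^{-N}J .
$$
By the first relation and \eqref{eq:Q}, the word $(a_1,\dots,a_N)$ is among those counted in Proposition~\ref{prop:words}. By the second, all $s$ with a given word lie in one translate of $b^{-N}J$, which is covered by $\ll1$ balls of radius $b^{-N}=e^{-(m+n)tN}$.

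Finally, $\max\{1,f(x)\}\ll C(x)$ because $\lambda\ll1$. The total number of balls is therefore
$$
\ll C(x)\,\big(3^{mn+1}e^{dmnt}\big)^N\big(ct^2e^{-mnt}\big)^{\delta N}
\le C(x)\,\big(3^{mn+1}ct^2\big)^Ne^{(d-\delta)mntN}.
$$
As $N\ge1$, this number is at most $C(x)(c_1t^2)^Ne^{(d-\delta)mntN}$ for some $c_1\ge1$ depending only on $m$ and $n$. The theorem follows with any $t_0\ge c_1$ such that $\theta\le1$ for all $t>t_0$.
\end{proof}

\end{document}
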